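# Gorenstein surface singularities with given resolution graph in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu-Pampu proved that over the complex numbers every numerically Gorenstein graph is the resolution graph of a Gorenstein surface singularity. We show that this fails in every residue characteristic $p>0$. It remains true if the coefficients of the canonical cycle on the minimal resolution are at most $p$, and this bound is sharp. For trees, it remains true if and only if $p=2$. In general one can achieve that the canonical index is a power of $p$, but this power cannot be bounded. The constructions rely on regluing formal surfaces and on the Cartier operator.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $A$ be a normal surface singularity with residue field $k$. The exceptional curve of a good resolution of $A$ is described by a weighted graph $\Gamma$. This graph determines the *canonical cycle* $Z=\sum z_iE_i$, the rational combination of exceptional curves that is numerically equivalent to $-K$. If $A$ is Gorenstein, the $z_i$ are integers. Graphs with this property are called *numerically Gorenstein*. In this article we ask whether every such graph comes from a Gorenstein singularity.

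Over the complex numbers, Laufer determined the graphs all of whose singularities are Gorenstein ([7]). Whether every numerically Gorenstein graph admits at least one Gorenstein singularity remained open for a long time, even for trees of rational curves ([15]). Popescu-Pampu showed that it does, by plumbing meromorphic $2$-forms ([11]).

In characteristic $p$, numerically Gorenstein graphs appear in the work of Lorenzini and Schröer on wild quotient singularities ([8, Section 10]), and Schüller studied which graphs determine their singularity ([12]). The analogous existence problem for degenerate fibers of families of curves was solved by Winters under the assumption that $p$ divides no multiplicity ([16]). We know of no earlier result on Popescu-Pampu's theorem in characteristic $p$.

Write $z_{\max}(\Gamma)$ for the largest coefficient of $Z$ on the minimal resolution. We prove the following.

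- If $z_{\max}(\Gamma)\le p$, a Gorenstein singularity exists (Theorem 4.2). For every $p$ there are counterexamples with $z_{\max}(\Gamma)=p+1$ (Theorem 5.3).
- If $p=2$ and $\Gamma$ is a tree, a Gorenstein singularity exists (Theorem 4.6). For every odd $p$ there are counterexamples that are trees of rational curves (Theorem 5.3).
- There is always a singularity whose index is a power of $p$ (Proposition 4.3). No fixed power suffices, even if $z_{\max}(\Gamma)=p+1$ (Theorem 5.3).

The singularities we construct are $k$-algebras, while the counterexamples also exclude singularities of mixed characteristic. We do not give a necessary and sufficient condition valid for all graphs.

Our approach is to start from an arbitrary singularity with the given graph and to change the gluing of its resolution until local generators of $\omega(Z)$ match. This is a formal version of Moser's argument for volume forms ([9]). It requires dividing by the exponents that occur in a Laurent expansion, and the Cartier operator controls the terms where this is impossible. The resulting exactness condition resembles the one used by Brezner and Temkin to lift wild coverings of curves ([2]).

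### Outline

Section 1 collects the facts we need about resolutions and formal surfaces. In Section 2 we explain the regluing operation, and in Section 3 we combine it with the Cartier operator. The existence results are proved in Section 4. In Section 5 we find an obstruction on rational curves with a cusp and derive the counterexamples. The final section works out the smallest of them.

### Conventions and notations

A *singularity* is a complete normal noetherian local domain $A$ of dimension $2$ with residue field $k$. We say that it is *over $k$* if it is a $k$-algebra. For a resolution $X\to\operatorname{Spec}A$, we denote by $E=\sum E_i$ the reduced exceptional curve and by $\omega$ the dualizing sheaf of $X$. The resolution is *good* if $E$ has simple normal crossings.

A *graph* is finite, connected, and without loops. Its vertices carry a genus and a self-intersection number, and its intersection matrix is negative definite. A singularity *has graph $\Gamma$* if $\Gamma$ is the dual graph of one of its good resolutions.

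## 1. Graphs, resolutions, and formal surfaces

On any resolution, the adjunction formula shows that the canonical cycle is determined by the equations

$$2p_a(E_i)-2+(z_i-1)E_i^2+\sum_{j\ne i}z_j\,E_i\cdot E_j=0. \tag{1}$$

Its integrality does not depend on the resolution. If it is integral, we write
$$\mathcal M=\omega(Z).$$
This line bundle has degree $0$ on each $E_i$.

The *index* of $A$ is the order of its canonical class in the class group. Since the intersection matrix is negative definite, the index equals the order of $\mathcal M$ in $\operatorname{Pic}X$. Thus $A$ is Gorenstein if and only if $\mathcal M$ is trivial.

**Definition 1.1.** A numerically Gorenstein graph is *realizable* if it is the graph of a Gorenstein singularity over $k$.

We will use the vanishing theorem for resolutions of surfaces, which holds in every characteristic ([6, Theorem 10.4]):

$$H^1(X,\omega\otimes\mathcal L)=0\qquad\text{if $\mathcal L$ has degree $0$ on each $E_i$.} \tag{2}$$

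The minimal resolution arises from a good one by contracting $(-1)$-curves. Its numerical data, and in particular $z_{\max}(\Gamma)$, therefore depend only on $\Gamma$. We put $z_{\max}(\Gamma)=0$ if every curve is contracted.

A *rational leaf* is a smooth rational component $E_i$ with $E_i\cdot(E-E_i)=1$. The following lemma is well known; compare [7] and [14].

**Lemma 1.2.** *Let $A$ be a singularity over $k$ with numerically Gorenstein graph $\Gamma$.*

*(a) If $z_{\max}(\Gamma)\le1$, then $A$ is Gorenstein.*

*(b) If $z_{\max}(\Gamma)\ge2$, then on the minimal resolution all $z_i$ are positive, the components with $z_i=1$ are rational leaves, and the union $S$ of the other components is connected.*

*Proof.* We may assume that $A$ is not regular. On the minimal resolution we have $Z\cdot E_i\le0$ for all $i$, so either $Z=0$ or all $z_i$ are positive. If $Z=0$, all components are $(-2)$-curves and $A$ is a rational double point ([1]).

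If $Z=E$, then $\mathcal M|_E=\omega_E$ has degree $0$ on each component, and $p_a(E)=1$. Hence $\omega_E$ has a non-zero section, which vanishes nowhere because $E$ is connected. By (2) it lifts to a generator of $\mathcal M$. This proves (a).

For (b), suppose that $z_i=1$ and that $E_i$ meets $S$. Then (1) forces $p_a(E_i)=0$ and $E_i\cdot(E-E_i)=1$. In particular, $E_i$ is a connected component of $E-S$. Since every connected component of $E-S$ meets $S$, the claim follows. ∎

### Formal surfaces

A *formal surface* is a noetherian formal $k$-scheme $\mathfrak X$ whose reduced subscheme $E$ is a connected projective curve and whose completed local rings at closed points are power series rings in two variables. We denote its sheaf of continuous $2$-forms by $\omega$. The completion along $E$ of a resolution of a singularity over $k$ is a formal surface, and the two meanings of $\omega$ agree.

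We recall the standard converse.

**Proposition 1.3.** *A formal surface with negative definite intersection matrix is the completion of a resolution of a singularity over $k$.*

*Proof.* Choose an effective cycle $H$ with $H\cdot E_i<0$ for all $i$. There is an $r_0\ge1$ such that, for all $r\ge r_0$, the sheaf $\mathcal O_H(-rH)$ is globally generated and has vanishing $H^1$. Lifting sections step by step, we find global functions $s_1,\dots,s_N$ generating the ideal $\mathcal O(-r_0H)$.

They define a proper adic morphism $\mathfrak X\to\operatorname{Spf}k[[T_1,\dots,T_N]]$, and $\mathcal O(-H)$ is ample on its closed fiber. By Grothendieck's algebraization theorem ([4, Théorème 5.4.5]), $\mathfrak X$ is the completion of a projective scheme $X$ over $k[[T_1,\dots,T_N]]$.

The scheme $X$ is connected and regular of dimension $2$. Hence $A=H^0(X,\mathcal O_X)$ is a complete normal local domain of dimension at most $2$. It is not a field, because $X\ne E$. It is not a discrete valuation ring, because the divisor of a uniformizer would be a non-zero cycle on $E$ with self-intersection $0$. So $\dim A=2$, and $X\to\operatorname{Spec}A$ is birational. ∎

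From now on we pass freely between resolutions over $k$ and their completions.

## 2. Regluing

Let $\mathfrak X$ be a formal surface. A *chart* on $E_i$ is an affine open $V\subset E_i$, consisting of smooth points of $E$, together with an identification
$$\mathcal O_{\mathfrak X}(V)=R[[y]],\qquad R=\mathcal O_E(V).$$
Since $R$ is smooth, such an identification exists whenever the ideal of $E_i$ is principal on $V$.

Let $T\subset V$ be finite, and put $U=E\setminus T$ and $R^*=\mathcal O_E(V\setminus T)$. Let $\varphi$ be a continuous automorphism of $R^*[[y]]$ inducing the identity modulo $y$. We obtain a new formal surface whose functions are pairs $(f_U,f_V)$ with $f_U=\varphi(f_V)$ on the overlap. We call this *regluing*. It changes neither the curve $E$ nor the formal surface over $U$.

Let $G$ be a divisor on $E_i$ supported at smooth points of $E$, and let $T$ be its support. Choose a chart $V\supset T$ on which $G$ is the divisor of a function $u$. The *twist by $G$* is the regluing by the automorphism that fixes $R^*$ and sends $y$ to $uy$.

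Near $T$, the conormal generator $y$ is now identified with $uy$. Thus the twist replaces $\mathcal O(E_i)|_E$ by $\mathcal O(E_i)|_E\otimes\mathcal O_E(G)$. It does not change $\mathcal O(E_j)|_E$ for $j\ne i$.

**Remark 2.1.** (a) Every graph is the graph of a singularity over $k$. Indeed, choose a nodal curve with the given genera and incidences. It lies on a smooth surface ([5]). Complete along it, adjust the self-intersection numbers by twists, and apply Proposition 1.3.

(b) Twists of degree $0$, and regluings with $\varphi(y)\equiv y\pmod{y^2}$, preserve all intersection numbers. From now on we use only these. When working on the minimal resolution, we choose our charts away from the finitely many points that are blown up in the given good resolution. The same blow-ups can then be performed after regluing, so the new singularity has the same graph.

Suppose that $Z$ is integral. By adjunction,
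$$\mathcal M|_E\cong\omega_E\otimes\bigotimes_j\mathcal O(E_j)^{z_j-1}|_E. \tag{3}$$
A twist by a divisor $G$ of degree $0$ on $E_i$ therefore adds $(z_i-1)G$ to the class of $\mathcal M|_E$.

**Lemma 2.2.** *Suppose that $z_i\ne1$ for every component that is not a rational leaf. After twists of degree $0$, the order of $\mathcal M|_E$ is a power of $p$. If $z_i\not\equiv1\pmod p$ for all these components, then $\mathcal M|_E$ can be made trivial.*

*Proof.* Let $E_i^\circ\subset E_i$ be a dense open set of smooth points of $E$. Let $J_i\subset\operatorname{Pic}E$ be the group of classes of degree-$0$ divisors supported on $E_i^\circ$. It is generated by the image of the irreducible variety $E_i^\circ\times E_i^\circ$ under $(P,Q)\mapsto P-Q$. This image contains $0$, so $J_i$ is a connected commutative algebraic group. For a rational leaf we have $J_i=0$.

Choose a rational section of $\mathcal M|_E$ that is a generator at the finitely many points outside $\bigcup E_i^\circ$. Its divisor shows that $[\mathcal M|_E]=\sum G_i$ with $G_i\in J_i$.

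Multiplication by an integer prime to $p$ is étale on $J_i$, hence surjective. In the second case of the lemma we can therefore solve $(z_i-1)G_i'=-G_i$ and twist by $G_i'$.

In general, the descending chain of subgroups $p^jJ_i$ becomes stationary. So $qJ_i$ is divisible for a large power $q$ of $p$, and we can solve $q(z_i-1)G_i'=-qG_i$. After twisting by the $G_i'$, the class of $\mathcal M|_E$ is killed by $q$. ∎

We now turn to higher-order terms. Let $R$ be the coordinate ring of a smooth affine curve. A meromorphic $2$-form on $R[[y]]$ with poles only along $y=0$ has a unique expansion
$$\alpha=\sum_{m\ge b}\eta_m\wedge y^m\frac{dy}{y},\qquad\eta_m\in\Omega^1_R. \tag{4}$$
We call $m$ the *exponent* of the corresponding term. On a chart on $E_i$, a generator of $\mathcal M$ has $b=1-z_i$, and its leading coefficient $\eta_b$ generates $\Omega^1_R$.

**Lemma 2.3.** *Suppose that $\eta_b$ generates $\Omega^1_R$. Let $d\ge1$ and $\eta\in\Omega^1_R$, and assume that $p\nmid b+d$ or that $\eta$ is exact. Then there is a continuous automorphism $\varphi$ of $R[[y]]$, congruent to the identity modulo $y^d$ and satisfying $\varphi(y)\equiv y\pmod{y^{d+1}}$, such that*
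$$\varphi(\alpha)=\alpha+\eta\wedge y^{b+d}\frac{dy}{y}+(\text{terms of exponent}>b+d).$$

*Proof.* Such an automorphism changes a term of exponent $m$ only by terms of exponent at least $m+d$. So it suffices to consider the leading term of $\alpha$.

If $p\nmid b+d$, let $\varphi$ fix $R$ and send $y$ to $y(1+\beta y^d)$, where $\beta\in R$. The coefficient of exponent $b+d$ changes by $(b+d)\beta\eta_b$. We choose $\beta$ so that this equals $\eta$.

If $\eta=df$, let $\partial$ be the derivation of $R$ with $\langle\eta_b,\partial\rangle=f$. The homomorphism $r\mapsto r+y^d\partial r$ from $R$ to $R[[y]]/(y^{d+1})$ lifts to $R[[y]]$, because $R$ is smooth. Extend the lift by $\varphi(y)=y$. The coefficient of exponent $b+d$ changes by the Lie derivative of $\eta_b$ along $\partial$, which is $df$. ∎

## 3. The Cartier operator

The Cartier operator $C$ acts on top-degree forms on smooth curves and on formal surfaces (see [3, Section 1.3]). It is additive, commutes with automorphisms, and satisfies $C(f^p\alpha)=fC(\alpha)$. On a smooth affine curve, its kernel consists of the exact forms. For a form (4), we have
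$$C(\alpha)=\sum_{p\mid m}C(\eta_m)\wedge y^{m/p}\frac{dy}{y}. \tag{5}$$

**Proposition 3.1.** *Let $\alpha$ and $\alpha'$ be forms as in (4) with the same leading term, whose coefficient $\eta_b$ generates $\Omega^1_R$. Suppose that $C(\alpha)=C(\alpha')=0$. Then $\varphi(\alpha)=\alpha'$ for a continuous automorphism $\varphi$ that is the identity modulo $y$ and satisfies $\varphi(y)\equiv y\pmod{y^2}$.*

*Proof.* Suppose that the leading term of $\alpha'-\alpha$ has exponent $b+d$ and coefficient $\eta$. If $p\mid b+d$, then (5) gives $C(\eta)=0$, so $\eta$ is exact. Thus Lemma 2.3 applies in every case.

The form $\varphi(\alpha)$ it produces is again killed by $C$, and it agrees with $\alpha'$ to higher order. We repeat this step. Since $d$ increases, the composites of the automorphisms converge $y$-adically. ∎

For the rest of this section, let $\mathfrak X$ be the completion of a good resolution with integral canonical cycle.

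**Definition 3.2.** A component $E_i$ is *wild* if $z_i\equiv1\pmod p$. A section $\sigma$ of $\mathcal M|_E$ is *exact* if on a chart on each wild component it is represented by
$$\eta\wedge y^{1-z_i}\frac{dy}{y}\qquad\text{with }C(\eta)=0.$$

By (5), this condition says that for any local lift $\alpha$ of $\sigma$, the pole order of $C(\alpha)$ along a wild $E_i$ is less than $\lceil z_i/p\rceil$. It is therefore independent of the chart.

**Lemma 3.3.** *Over every affine open set, an exact section of $\mathcal M|_E$ lifts to a section of $\mathcal M$ killed by $C$.*

*Proof.* In local coordinates $x,y$ adapted to $E$, the operator $C$ sends
$$x^iy^j\,\frac{dx}{x}\wedge\frac{dy}{y}\quad\text{to}\quad x^{i/p}y^{j/p}\,\frac{dx}{x}\wedge\frac{dy}{y}$$
if $p$ divides $i$ and $j$, and to $0$ otherwise. For every cycle $D$ supported on $E$, it thus defines a surjection of coherent sheaves
$$F_*\omega(D)\to\omega(\lceil D/p\rceil),$$
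where $F$ is the Frobenius morphism.

Let $\alpha$ be any lift of the given section. The cycles $\lceil Z/p\rceil$ and $\lceil(Z-E)/p\rceil$ differ by the sum of the wild components. By exactness, $C(\alpha)$ is a section of $\omega(\lceil(Z-E)/p\rceil)$. Since the open set is affine, $C(\alpha)=C(\beta)$ for a section $\beta$ of $\omega(Z-E)$. Then $\alpha-\beta$ is the desired lift. ∎

## 4. Realizable graphs

In this section $\Gamma$ is a numerically Gorenstein graph, and all singularities are over $k$. Given a resolution, we choose on each $E_i$ a chart $V_i$ and a point $Q_i\in V_i$. The complement $U$ of the points $Q_i$ is affine.

### Small coefficients

**Proposition 4.1.** *Suppose that $2\le z_{\max}(\Gamma)\le p+1$. Then $\Gamma$ is realizable if and only if $\mathcal M|_E$ is trivial on the minimal resolution of some singularity with graph $\Gamma$.*

*Proof.* The condition is clearly necessary. Conversely, lift a generator of $\mathcal M|_E$ to generators $\alpha_U$ and $\alpha_i$ of $\mathcal M$ over $U$ and $V_i$. On $V_i\setminus\{Q_i\}$ they have the same leading term, of exponent $b=1-z_i\ge-p$.

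Every exponent $m$ with $b<m<0$ is prime to $p$. Finitely many applications of Lemma 2.3 thus give an automorphism $\varphi_i$ such that $\alpha_U-\varphi_i(\alpha_i)$ has at most a simple pole along $E_i$. If $z_i=1$, we take $\varphi_i=\mathrm{id}$, and the difference has no pole.

Reglue by the $\varphi_i$, and let $S$ be as in Lemma 1.2(b). On the new surface, our forms define a section of $\omega(Z)/\omega(S)=\mathcal M|_{Z-S}$. We have $Z-S\ge E$, and this section vanishes nowhere. Consider the exact sequence
$$0\to\omega_S\to\omega_Z\to\mathcal M|_{Z-S}\to0.$$

The map $H^1(\omega_S)\to H^1(\omega_Z)$ is dual to the restriction $H^0(\mathcal O_Z)\to H^0(\mathcal O_S)$. The latter is surjective, because $S$ is reduced and connected. So our section lifts to $\omega_Z=\mathcal M|_Z$. By (2) it lifts further to a generator of $\mathcal M$. ∎

**Theorem 4.2.** *If $z_{\max}(\Gamma)\le p$, then $\Gamma$ is realizable.*

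*Proof.* Take the minimal resolution of any singularity with graph $\Gamma$. By Lemma 1.2 we may assume that $z_{\max}(\Gamma)\ge2$. Every component other than a rational leaf then satisfies $0<z_i-1<p$. Now apply Lemma 2.2 and Proposition 4.1. ∎

**Proposition 4.3.** *There is a singularity with graph $\Gamma$ whose index is a power of $p$.*

*Proof.* We may again assume that $z_{\max}(\Gamma)\ge2$ and work on the minimal resolution. By Lemmas 1.2 and 2.2, we can make $\mathcal M^q|_E$ trivial for a power $q$ of $p$.

Let $q'$ be a power of $p$ with $q'E\ge Z$. The $q'$-th powers of local lifts of a generator agree on $q'E$. They therefore define a generator of $\mathcal M^{qq'}|_Z$. By (2), it lifts to a generator of $\mathcal M^{qq'}$. ∎

### Large coefficients

**Theorem 4.4.** *Suppose that on some good resolution with graph $\Gamma$, the line bundle $\mathcal M|_E$ has an exact generator. Then $\Gamma$ is realizable.*

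*Proof.* By Lemma 3.3, the generator lifts to forms $\alpha_U$ and $\alpha_i$ killed by $C$. These generate $\mathcal M$ over $U$ and $V_i$. Proposition 3.1 provides automorphisms $\varphi_i$ over $V_i\setminus\{Q_i\}$ with $\varphi_i(\alpha_i)=\alpha_U$. After regluing by the $\varphi_i$, the forms define a global generator of $\mathcal M$. ∎

**Corollary 4.5.** *If every wild vertex of $\Gamma$ is a rational leaf, then $\Gamma$ is realizable.*

*Proof.* By Lemma 2.2, we can make $\mathcal M|_E$ trivial. On a rational leaf, the complement of the attaching point is a chart with $R=k[x]$. The leading coefficient of a generator is a constant multiple of $dx$ there, hence exact. Thus Theorem 4.4 applies. ∎

**Theorem 4.6.** *If $p=2$ and $\Gamma$ is a tree, with arbitrary genera, then $\Gamma$ is realizable.*

*Proof.* We may assume that $z_{\max}(\Gamma)\ge2$. Take a good resolution with graph $\Gamma$, and write
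$$N_i=\mathcal O(E_i)|_{E_i},\qquad\Delta_i=\sum_{j\ne i}z_jE_j|_{E_i}.$$
Then $\mathcal M|_{E_i}=\omega_{E_i}(\Delta_i)\otimes N_i^{z_i-1}$.

By twisting, we can replace each $N_i$ by any line bundle of the same degree. A component of positive genus survives on the minimal resolution, so it has $z_i\ge2$ by Lemma 1.2(b). Since Jacobians are divisible, we can make $\mathcal M|_{E_i}$ trivial on every component that is not wild.

The wild components are those with odd $z_i$. Reducing (1) modulo $2$ shows that each of them has an even number of wild neighbors. A finite forest in which all valences are even has no edges, so no two wild components meet. (This parity argument is familiar from the study of Wu classes of plumbed manifolds, see [10].) Consequently $\Delta_i=2\Delta_i'$ for every wild $E_i$.

Choose a rational function $x$ on such an $E_i$ with $dx\ne0$. In characteristic $2$, the derivative of a Laurent series has only even exponents, so $\operatorname{div}(dx)=2\Theta$ for a divisor $\Theta$. The line bundle
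$$L_i=\mathcal O_{E_i}(\Theta+\Delta_i')\otimes N_i^{(z_i-1)/2}$$
is a square root of $\mathcal M|_{E_i}$, so it has degree $0$. As above, we can choose $N_i$ so that $L_i$ is trivial. The square of a generator of $L_i$ gives a generator of $\mathcal M|_{E_i}$. On a chart, its coefficient has the form $f^2dx=d(f^2x)$.

Since $\Gamma$ is a tree, the generators on the components can be multiplied by constants so that they agree at the nodes. The result is an exact generator of $\mathcal M|_E$, and Theorem 4.4 applies. ∎

## 5. Cuspidal curves

In this section, singularities are allowed to have mixed characteristic.

**Definition 5.1.** Let $a\ge2$. An *$a$-cusp* is a unibranch plane curve singularity of multiplicity $a$ that becomes smooth after one blow-up.

The maximal ideal of an $a$-cusp has generators of orders $a$ and $a+1$ on the normalization. Its conductor has order $a(a-1)$.

Let $B$ be an integral projective rational curve over $k$ with plane singularities, and let $P\in B$ be an $a$-cusp. Let $\nu\colon\mathbb P^1\to B$ be the normalization, and choose a coordinate $s$ with $\nu(\infty)=P$. We write the conductor divisor as
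$$a(a-1)[\infty]+\sum_jm_j[s_j],\qquad s_j\in k.$$

**Proposition 5.2.** *Suppose that $a\equiv2\pmod p$ and that $\sum_jm_js_j\ne0$ in $k$. Let $n$ be a multiple of $p$, and let $N$ be a line bundle on $B$ such that $L=\omega_B\otimes N^n$ has degree $0$. If $L^r$ is trivial, then $r$ is divisible by the smallest power of $p$ that is at least $a$.*

*Proof.* Put $t=1/s$. For a non-zero Laurent series $h=c\,t^v(1+\lambda t+\cdots)$, write $\lambda(h)=\lambda$. This defines a homomorphism $k((t))^\times\to k$, which vanishes on $p$-th powers.

Let $\gamma$ generate $\omega_B$ at $P$. By Rosenlicht's description of the dualizing sheaf ([13, Chapter IV]), $\gamma$ is a differential with a pole of order $a(a-1)$ at $\infty$, and
$$\operatorname{Res}_\infty(h\gamma)=0\qquad\text{for all }h\in\mathcal O_{B,P}.$$
Take $h=y^{a-2}$, where $y\in\mathcal O_{B,P}$ has order $a+1$. Then $h\gamma$ has a pole of order exactly $2$ and residue $0$, so $\lambda(h\gamma/dt)=0$. Since $h$ is a $p$-th power and $ds=-t^{-2}dt$, we obtain
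$$\lambda(\gamma/ds)=0. \tag{6}$$

Over $\mathbb A^1$, the sheaf $\nu^*\omega_B$ is generated by $\eta=\prod_j(s-s_j)^{-m_j}\,ds$. Let $e$ generate $\nu^*N$ over $\mathbb A^1$, and let $g$ generate $N$ at $P$. Since $\deg L=0$, the section $\eta\otimes e^n$ generates $\nu^*L$ on all of $\mathbb P^1$. Hence
$$u=\frac{\gamma\otimes g^n}{\eta\otimes e^n}$$
is a unit in $k[[t]]$. We scale it so that $u(0)=1$. From (6) and $p\mid n$ we get
$$\lambda(u)=-\lambda(\eta/ds)=-\sum_jm_js_j\ne0.$$

Now suppose that $L^r$ is trivial. A generator pulls back to a constant multiple of $(\eta\otimes e^n)^r$, so $u^r\in\mathcal O_{B,P}\subset k+t^ak[[t]]$. Write $r=qr'$, where $q$ is a power of $p$ and $p\nmid r'$. Then $u^r-1$ has order exactly $q$ in $t$. Thus $q\ge a$. ∎

We now define two families of graphs, all of whose vertices have genus $0$. Fix integers $n,a\ge2$ with $a\equiv2\pmod n$, and put
$$c=\frac{(a-2)(a+1)}{n}.$$
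Both graphs have a central vertex $B$. It is joined to a $(-1)$-vertex, which is also joined to a $(-a-1)$-vertex and to one end of a chain of $a-1$ vertices of weight $-2$. Contracting these curves produces an $a$-cusp on $B$ and raises $B^2$ by $a^2+a$.

**The graph $\Gamma_{n,a}$.** Here $B$ is joined to a second $(-1)$-vertex $G$ and to a $(-n)$-vertex $G'$. The vertex $G$ is also joined to $G'$ and to one end of a chain of $n-2$ vertices of weight $-2$.

Contracting $G$, the chain, and $G'$ raises $B^2$ by $n^2+n-1$. It produces a point with two branches that have distinct tangents. One branch is smooth. The other is an $(n-1)$-cusp, or smooth if $n=2$. The conductor exponents on these branches are
$$m_1=n-1,\qquad m_2=(n-1)(n-2)+(n-1)=(n-1)^2.$$
We choose the weight of $B$ so that $B^2=-(c+n-1)$ after all contractions.

**The tree $\Gamma'_{n,a}$.** Here $B$ is instead joined to two further $(-1)$-vertices. Each of them is joined to its own $(-2)$-vertex and its own $(-3)$-vertex. The second $(-3)$-vertex is joined to one end of a chain of $n-2$ vertices of weight $-2$.

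Contracting these curves raises $B^2$ by $4n+4$. It produces two unibranch double points with $\delta$-invariants $1$ and $n-1$, so
$$m_1=2,\qquad m_2=2n-2.$$
We choose the weight of $B$ so that $B^2=-(c+2)$ after all contractions.

Both graphs are negative definite, since they contract to a single curve of negative self-intersection. In both cases the contracted curve satisfies
$$2p_a(B)-2=a(a-1)-2+m_1+m_2=-nB^2.$$
By (1), the canonical cycle of the minimal resolution is $Z=(n+1)B$. So both graphs are numerically Gorenstein, with $z_{\max}=n+1$.

**Theorem 5.3.** *Let $A$ be a singularity whose residue characteristic $p$ divides $n$. Suppose that $A$ has graph $\Gamma_{n,a}$, or that $p$ is odd and $A$ has graph $\Gamma'_{n,a}$. Then $A$ is not Gorenstein. Its index is either infinite or divisible by the smallest power of $p$ that is at least $a$.*

*Proof.* The contractions above can be carried out on any resolution with the given graph. The exceptional curve of the minimal resolution is thus a rational curve $B$ over $k$ with the singularities described. By adjunction, $\mathcal M|_B=\omega_B\otimes N^n$, where $N=\mathcal O(B)|_B$.

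Since $p\mid n$, we have
$$m_1s_1+m_2s_2=\begin{cases}s_2-s_1&\text{for }\Gamma_{n,a},\\ 2(s_1-s_2)&\text{for }\Gamma'_{n,a}.\end{cases}$$
The points $s_1$ and $s_2$ are distinct, so this is non-zero under our assumptions. The theorem now follows from Proposition 5.2. ∎

Taking $n=p$ and combining this with Section 4, we obtain the following.

**Corollary 5.4.** *(a) Let $N\ge1$. All numerically Gorenstein graphs with $z_{\max}\le N$ are realizable if and only if $N\le p$.*

*(b) All numerically Gorenstein trees are realizable if and only if $p=2$. The same holds for trees of rational curves.*

*(c) Every numerically Gorenstein graph is the graph of a singularity over $k$ whose index is a power of $p$. For every $m$, there is such a graph with $z_{\max}=p+1$ for which every finite index is divisible by $p^m$.*

## 6. An example at $p=2$

The graph $\Gamma_{2,2}$ has six vertices. On the minimal resolution, the exceptional curve $B$ is a rational curve with one ordinary cusp and one node, and
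$$p_a(B)=2,\qquad B^2=-1,\qquad Z=3B.$$

For odd $p$, this graph is realizable by Theorem 4.2. It is in fact the graph of the hypersurface singularity
$$w^2=v^3(v-u^2)^2+u^{11}.$$
To see this, blow up with weights $(1,2,5)$ for $(u,v,w)$. In the coordinates $v=u^2x$ and $w=u^5y$, the strict transform is the smooth surface
$$y^2=x^3(x-1)^2+u.$$
The exceptional curve $u=0$ has a cusp at $x=0$ and a node at $x=1$. It has one further point, at which both the curve and the surface are smooth. As a curve of degree $10$ in $\mathbb P(1,2,5)$, it has self-intersection $-10/(1\cdot2\cdot5)=-1$ on the strict transform.

For $p=2$, the node of this curve degenerates to a second cusp. Theorem 5.3 says that no other Gorenstein singularity has graph $\Gamma_{2,2}$ either. Such a singularity would make $\omega_B=N^{-2}$ the square of a line bundle. Place the cusp at $s=\infty$ and the branches of the node at $s=0$ and $s=1$. The obstruction of Proposition 5.2 is then $0+1\ne0$, so $\omega_B$ has no square root.

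Thus $\Gamma_{2,2}$ is the graph of a Gorenstein singularity in residue characteristic $p$ if and only if $p\ne2$.
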